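\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}\def\F{\mathbb{F}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\alg}{alg}\DeclareMathOperator{\Falg}{F-alg}
\DeclareMathOperator{\tors}{tors}\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\length}{length}

\title{Algebraic equivalence over finite fields at every prime}
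\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia and Suzuki proved three statements on algebraically trivial codimension $2$ cycles over a finite field, at each prime $\ell$ different from the characteristic for which the coniveau and strong coniveau filtrations on $H^3$ agree. We extend their theorem to the characteristic, in an unconditional form: the orders of the three groups measuring the failure of these statements multiply to the number of Galois invariant elements in the quotient of the two filtrations.

We then show that, over every finite field and at every prime $\ell$, each of the three groups can be cyclic of any $\ell$-power order while the other two vanish. In particular, Galois invariant algebraically trivial cycles need not descend, even when $H^3$ is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite field of characteristic $p$ with absolute Galois group $G$, and let $X$ be a smooth projective geometrically connected $\F$-variety. The Chow group $CH^2(X)$ contains two groups of algebraically trivial classes,
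\[CH^2(X)_{\Falg}\subset CH^2(X)_{\alg}.\]
The first consists of the classes which are algebraically trivial over $\F$ in the sense of Fulton, the second of those which become algebraically trivial over $\ov\F$. Scavia and Suzuki \cite{SS1} discovered that, away from $p$, these groups are governed by the two coniveau filtrations studied by Benoist and Ottem \cite{BO}.

\subsection{Two coniveau filtrations at every prime}
Let $\ell$ be any prime number, and put $H=H^3(\ov X,\Z_\ell(2))$. For $\ell=p$ this is the logarithmic de Rham--Witt cohomology group $H^1(\ov X,W\Omega^2_{\log})$. The coniveau and strong coniveau subgroups of $H$ are
\begin{align}
N&=\sum_{D}\Image\left(H^3_D(\ov X,\Z_\ell(2))\to H\right),\label{def-N}\\
\wt N&=\sum_{(C,\Gamma)}\Image\left(\Gamma_*\colon H^1(C,\Z_\ell(1))\to H\right).\label{def-sN}
\end{align}
Here $D\subset\ov X$ is a divisor, $C$ is a smooth projective $\ov\F$-curve, and $\Gamma\in CH^2(C\times\ov X)$. For $\ell\neq p$ these are the usual groups $N^1H^3$ and $\wt N^1H^3$; see \cite[Lemma 2.4]{SS1}. For $\ell=p$, where prime-to-$\ell$ alterations are not available, we take (\ref{def-sN}) as the definition. It contains all Gysin images from smooth projective varieties of dimension $\dim X-1$ (Lemma \ref{lem-gysin}).

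\subsection{The main theorem}
The main theorem of \cite{SS1} says that if $\ell\neq p$ and $N=\wt N$, then the following statements hold.
\begin{enumerate}
\item The cycle map induces isomorphisms
\begin{align*}
\cl_a&\colon CH^2(X)_{\alg}\{\ell\}\to H^1(\F,N),\\
\phi&\colon\Ker\left(CH^2(X)\to CH^2(\ov X)\right)\{\ell\}\to H^1(\F,H_{\tors}).
\end{align*}
\item The map $CH^2(X)_{\alg}\{\ell\}\to (CH^2(\ov X)_{\alg})^G\{\ell\}$ is surjective.
\item $CH^2(X)_{\Falg}\{\ell\}=CH^2(X)_{\alg}\{\ell\}$.
\end{enumerate}
We measure the failure of these statements by three groups:
\begin{align*}
D_1(X)&=\Coker(\phi),\\
D_2(X)&=\Coker\left(CH^2(X)_{\alg}\to (CH^2(\ov X)_{\alg})^G\right)\{\ell\},\\
D_3(X)&=\left(CH^2(X)_{\alg}/CH^2(X)_{\Falg}\right)\{\ell\}.
\end{align*}

Our first result has no assumption on $X$ or on $\ell$.

\begin{thm}\label{thm-main}
Let $X$ be a smooth projective geometrically connected $\F$-variety, and let $\ell$ be any prime number, possibly equal to $p$. Then $Q=N/\wt N$ is finite, the maps $\cl_a$ and $\phi$ are well defined and injective, and $\Coker(\cl_a)$ is an extension of $D_2(X)$ by $D_1(X)$. Moreover, $H^1(\F,Q)$ has a natural filtration with successive quotients $D_3(X)$, $D_1(X)$, $D_2(X)$. In particular,
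\[|D_1(X)|\cdot|D_2(X)|\cdot|D_3(X)|=|Q^G|.\]
\end{thm}

\begin{cor}\label{cor-main}
For every prime $\ell$, statements (1), (2), (3) hold simultaneously if and only if $Q^G=0$. They hold over all finite extensions of $\F$ if and only if $N=\wt N$.
\end{cor}

Thus, if $Q^G=0$ at all primes, one no longer has to invert $p$: the whole group $CH^2(X)_{\alg}$ equals $CH^2(X)_{\Falg}$, surjects onto $(CH^2(\ov X)_{\alg})^G$, and is the direct sum over all $\ell$ of the groups $H^1(\F,N)$.

\subsection{Each statement can fail}
In \cite[\S1.2, Remark (iv)]{SS1} it is left open whether (2) and (3) hold for every $X$. Our second result shows that they do not, at any prime, and that no one of the three factors in Theorem \ref{thm-main} is controlled by the other two.

\begin{thm}\label{thm-examples}
Let $\F$ be any finite field, let $\ell$ be any prime number, possibly equal to $p$, and let $n=\ell^m$ with $m\geq1$. For each $i\in\{1,2,3\}$ there exists a smooth projective geometrically connected $\F$-variety $X_i$ such that
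\[D_i(X_i)\simeq\Z/n,\qquad D_j(X_i)=0\quad\text{for }j\neq i.\]
The varieties may be chosen with the following additional properties.
\begin{enumerate}[label=(\alph*)]
\item For $i=1,2$, the same holds over every finite extension of $\F$.
\item The group $H^3(\ov X_2,\Z_\ell(2))$ is torsion-free.
\item The group $D_3(X_3)$ is generated by a cycle which is rationally trivial over $\ov\F$.
\end{enumerate}
\end{thm}

We compare these results with earlier work.

\begin{enumerate}[label=(\roman*)]
\item For $\ell\neq p$, Theorem \ref{thm-main} can be extracted from \cite[Propositions 5.11 and 5.13]{SS1}; its new content is the case $\ell=p$. We keep the idea of \cite{SS1} of applying Lang's theorem to Jacobians, but we do not need the Walker Abel--Jacobi map. The $p$-primary torsion of $CH^2$ was first studied in \cite{CTSS,GS1}.
\item Varieties with $D_1\neq0$ and $\ell\neq p$ were found in \cite{SS2} by means of Steenrod operations, which detect classes of order $\ell$. Theorem \ref{thm-examples} gives geometrically trivial non-algebraic classes of arbitrary order, including $p$-power order. A different counterexample to the $p$-adic integral Tate conjecture is due to Annala and Elmanto \cite{AE}.
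\item Pirutka \cite{Pi} showed that $CH^2(X)\to CH^2(\ov X)^G$ need not be surjective; see \cite{CTK,Kw} for later developments. Her varieties are geometrically rational, and so satisfy (1)--(3) for $\ell\ne p$ by \cite{SS1}.
\item Positive results are known for one-cycles on separably rationally connected varieties \cite{KT,TX}. The equality $N=\wt N$ is proved in \cite{SS3} for the cube of the Fermat cubic, under the restrictions on $p$ and $\ell\neq p$ stated there.
\end{enumerate}

The main ingredient of Theorem \ref{thm-examples} is a non-algebraicity criterion which works in the same way at all primes (Proposition \ref{prop-nonalg}). On a Godeaux--Serre variety for $\mu_n^2$, torsion line bundles satisfy many more relations in $K$-theory than in cohomology. These relations force differentials in the spectral sequence for \'etale $K$-theory. A count of lengths then shows that there would be too few differentials if a nonzero geometrically trivial class were algebraic. The use of $K$-theory differentials in this context goes back to Atiyah and Hirzebruch \cite{At,AH}, and to Antieau \cite{An} over finite fields.

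Our examples have large dimension, and we do not settle the following question.

\begin{q}
Do (1), (2), (3) hold for all smooth projective threefolds over finite fields?
\end{q}

By Corollary \ref{cor-main}, this is equivalent to asking whether $N=\wt N$ for all smooth projective threefolds over $\ov\F$.

\medskip

In Section \ref{sec2} we compare $N$ and $\wt N$ at an arbitrary prime. Theorem \ref{thm-main} is proved in Section \ref{sec3}. Section \ref{sec4} contains the non-algebraicity criterion, and Section \ref{sec5} the proof of Theorem \ref{thm-examples}.

\subsection{Notation}
We write $\sigma\in G$ for the Frobenius and $\ov Y=Y\times_\F\ov\F$. On a smooth scheme $Y$, the symbol $\Z/\ell^r(j)$ denotes $\mu_{\ell^r}^{\otimes j}$ if $\ell\neq p$, and $W_r\Omega^j_{\log}[-j]$ if $\ell=p$. We put
\[R\Gamma(Y,\Z_\ell(j))=R\varprojlim_r R\Gamma_{\text{\'et}}(Y,\Z/\ell^r(j)).\]
Cohomology of smooth stacks is defined by descent. Motivic cohomology is denoted by $H_M$, and Bockstein maps with values in $\Z_\ell(j)$-cohomology by $\delta$.

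For an abelian group $M$, we write $M\{\ell\}$ for its $\ell$-primary torsion subgroup and $M_{\tf}=M/M_{\tors}$. If $M$ is a continuous $G$-module, torsion or finitely generated over $\Z_\ell$, we identify $H^1(\F,M)$ with $M/(\sigma-1)M$. The canonical generator of $H^1(\F,\Z_\ell)$ is $\theta$.

\section{Coniveau and strong coniveau}\label{sec2}

\subsection{Cohomology in weight 2}
We use the following known facts, valid for every prime $\ell$.

\begin{enumerate}[label=(\Alph*)]
\item The complex $\Z/\ell^r(j)$ is the \'etale sheafification of the motivic complex modulo $\ell^r$ \cite{GL1,GL2}. For smooth $Y$, the map
\[H^i_M(Y,\Z/\ell^r(2))\to H^i(Y,\Z/\ell^r(2))\]
is bijective for $i\leq2$. For $i=3$ it is injective, and its image consists of the classes which vanish at the generic points. For a field $K$ we have $H^2(K,\Z/\ell^r(2))=K_2(K)/\ell^r$. See \cite{MS,BK,BlO,GS2}.
\item Let $X$ be smooth and projective over $\F$, and let $i\in\{2,3\}$. Then
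\[H^i(\ov X,\Z_\ell(2))=\varprojlim_r H^i(\ov X,\Z/\ell^r(2))\]
is a finitely generated $\Z_\ell$-module, on which no eigenvalue of $\sigma$ is a root of unity. This is due to Deligne \cite{De} for $\ell\neq p$. For $\ell=p$, see \cite[IV.3]{IR}, \cite{KM} and \cite[\S2]{CTSS}.
\item For smooth $Y$ over $\F$ there is an exact sequence
\[0\to H^{i-1}(\ov Y,\Z_\ell(j))/(\sigma-1)\to H^i(Y,\Z_\ell(j))\to H^i(\ov Y,\Z_\ell(j))^G\to0,\]
and similarly with torsion coefficients. The first map sends a class $\gamma$ defined over $\F$ to $\pm\theta\cup\gamma$. Correspondences between smooth projective varieties act on these sequences, compatibly with cycle classes (see \cite{Gr} for $\ell=p$).
\end{enumerate}

In the rest of this section and in the next, $X$ is a smooth projective geometrically connected $\F$-variety of dimension $d$. For an equidimensional $\ov\F$-scheme $D$ of finite type, we put
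\[M(D)=\varprojlim_r CH^1(D,1;\Z/\ell^r).\]
If $D$ is smooth and projective, then $M(D)=T_\ell\Pic(D)=H^1(D,\Z_\ell(1))$.

\begin{lem}\label{lem-supports}
For every divisor $D\subset\ov X$ we have $H^3_D(\ov X,\Z_\ell(2))=M(D)$.
\end{lem}

\begin{proof}
Let $U=\ov X\setminus D$, and compare the motivic and \'etale versions of the exact sequence
\[H^2(\ov X)\to H^2(U)\to H^3_D(\ov X)\to H^3(\ov X)\to H^3(U)\]
with coefficients $\Z/\ell^r(2)$. By (A), the comparison map is bijective on the first two terms and injective on the last two, and every \'etale class on $\ov X$ vanishing on $U$ is motivic. Hence it is bijective on the middle term, whose motivic version is $CH^1(D,1;\Z/\ell^r)$.

The groups $H^2_D(\ov X,\Z/\ell^r(2))$ are finite if $\ell\neq p$ and zero if $\ell=p$. We may therefore pass to the limit.
\end{proof}

\subsection{Comparison of the two filtrations}

\begin{lem}\label{lem-gysin}
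Let $f\colon T\to\ov X$ be a morphism, where $T$ is smooth and projective of dimension $d-1$. Then $f_*H^1(T,\Z_\ell(1))\subset\wt N$.
\end{lem}

\begin{proof}
Let $P=\Pic^0(T)_{\mathrm{red}}$, so that $H^1(T,\Z_\ell(1))=T_\ell P$. If $P\neq0$, choose a smooth complete intersection curve $C\subset P$. By the Lefschetz theorem for fundamental groups, $T_\ell J_C\to T_\ell P$ is surjective, also for $\ell=p$. This map is induced by the Poincar\'e bundle on $C\times T$. We compose this correspondence with the graph of $f$.
\end{proof}

\begin{prop}\label{prop-saturation}
We have $\wt N\subset N$. The group $H/N$ is torsion-free, and $N/\wt N$ is finite.
\end{prop}

\begin{proof}
Let $(C,\Gamma)$ be as in (\ref{def-sN}). The image in $\ov X$ of the support of $\Gamma$ lies in a divisor $D$, and the action of $\Gamma$ on $M(C)$ factors through $M(D)$. Thus $\wt N\subset N$ by Lemma \ref{lem-supports}.

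Suppose that $\ell\gamma\in N$. Then on some dense open $U\subset\ov X$ we have $\gamma|_U=\delta\beta$ with $\beta\in H^2(U,\Z/\ell(2))$. By (A), after shrinking $U$ the class $\beta$ is a sum of symbols of units, and so lifts to $H^2(U,\Z_\ell(2))$. Hence $\gamma|_U=0$, that is, $\gamma\in N$.

Since $N$ is finitely generated, it is the image of $M(D)$ for a single reduced divisor $D$. Let $\pi\colon\wt D\to D$ be an alteration with $\wt D$ smooth and projective \cite{dJ}. Taking several copies of the components of $\wt D$, we may assume that $\pi$ has the same degree $e$ over each component of $D$. Let $D^\circ\subset D$ be a smooth dense open subset over which $\pi$ is finite and flat, and let $\wt D^\circ=\pi^{-1}(D^\circ)$. By localization, $M(D)\to M(D^\circ)$ is injective, and there is an exact sequence
\[0\to M(\wt D)\to M(\wt D^\circ)\to\bigoplus\nolimits_E\Z_\ell,\]
where $E$ runs over the divisorial components of $\wt D\setminus\wt D^\circ$.

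Choose a finite field over which all of these data, including each $E$, are defined, and let $\tau$ be its Frobenius. For $u\in M(D)$, the class $(\tau-1)\pi^*(u|_{D^\circ})$ extends to some $v\in M(\wt D)$. Then $\pi_*v=e(\tau-1)u$, because this holds on $D^\circ$. By Lemma \ref{lem-gysin} we obtain $e(\tau-1)N\subset\wt N$. Finally, $e(\tau-1)N$ has finite index in $N$ by (B).
\end{proof}

\section{The Abel--Jacobi map and proof of Theorem \ref{thm-main}}\label{sec3}

\subsection{Some lemmas over a finite field}
By (C), we may view $H^1(\F,H)$ as a subgroup of $H^4(X,\Z_\ell(2))$. The first lemma is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{CTSS}; we recall the proof.

\begin{lem}\label{lem-inj}
The map $\cl\colon CH^2(X)\{\ell\}\to H^4(X,\Z_\ell(2))$ is injective. Its image consists of the classes $\delta\xi$, where $\xi\in H^3(X,\Q_\ell/\Z_\ell(2))$ vanishes at the generic point.
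\end{lem}

\begin{proof}
The motivic Bockstein map $H^3_M(X,\Q_\ell/\Z_\ell(2))\to CH^2(X)\{\ell\}$ is surjective. Its composite with $\cl$ is the map
\[H^3_M(X,\Q_\ell/\Z_\ell(2))\to H^3(X,\Q_\ell/\Z_\ell(2))\xrightarrow{\delta}H^4(X,\Z_\ell(2)).\]
The first arrow is injective, with image described in (A). The second is injective because $H^3(X,\Z_\ell(2))$ is finite, by (B) and (C).
\end{proof}

\begin{lem}\label{lem-limit}
Let $M$ be a continuous $G$-module, finitely generated over $\Z_\ell$, on which no eigenvalue of $\sigma$ is a root of unity. Then there is an exact sequence
\[0\to H^1(\F,M_{\tors})\to H^1(\F,M)\to(M\otimes\Q_\ell/\Z_\ell)^G\to0.\]
The direct limit of the groups $H^1(\F',M)$ over the finite extensions $\F'/\F$ is $M\otimes\Q_\ell/\Z_\ell$.
\end{lem}

\begin{proof}
The map $\sigma-1$ is bijective on $M\otimes\Q_\ell$. Hence $(M_{\tf})^G=0$, and the snake lemma gives $H^1(\F,M_{\tf})\simeq(M\otimes\Q_\ell/\Z_\ell)^G$. This proves the first assertion. The second follows, because every class with coefficients in a finite module dies over a finite extension.
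\end{proof}

By Proposition \ref{prop-saturation} we have $H_{\tors}\subset N$ and $(H/N)^G=0$. We thus obtain inclusions
\[H^1(\F,H_{\tors})\subset H^1(\F,N)\subset H^1(\F,H)\subset H^4(X,\Z_\ell(2)).\]
We set
\[\Theta=H^1(\F,H_{\tors}),\qquad\wt\Lambda=\Image\bigl(H^1(\F,\wt N)\to H^1(\F,N)\bigr).\]

\subsection{Algebraically trivial cycles}
The next proposition extends \cite[Proposition 5.11]{SS1} to every prime.

\begin{prop}\label{prop-falg}
The groups $CH^2(X)_{\Falg}$ and $CH^2(X)_{\alg}$ are torsion, and $\cl$ maps $CH^2(X)_{\Falg}\{\ell\}$ isomorphically onto $\wt\Lambda$.
\end{prop}

\begin{proof}
By \cite{ACV} (see \cite[Lemma 4.3]{SS1}), the group $CH^2(X)_{\Falg}$ is the sum of the groups $\Gamma_*J_C(\F)$, where $C$ is a smooth projective geometrically connected $\F$-curve and $\Gamma\in CH^2(C\times X)$. These groups are finite, so $CH^2(X)_{\Falg}$ is torsion. The same follows for $CH^2(X)_{\alg}$ by a norm argument.

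We have $J_C(\ov\F)\{\ell\}=T_\ell J_C\otimes\Q_\ell/\Z_\ell$ for every prime $\ell$. By Kummer theory and Lemma \ref{lem-limit}, the cycle map is therefore an isomorphism
\begin{equation}\label{eq-lang}
J_C(\F)\{\ell\}\xrightarrow{\sim}H^1(\F,H^1(\ov C,\Z_\ell(1))).
\end{equation}
It follows that $\cl(CH^2(X)_{\Falg}\{\ell\})\subset\wt\Lambda$.

Conversely, let $\Gamma_*t\in\wt N$, where $C$ is connected and $(C,\Gamma)$ is defined over a finite extension $\F'$. By (\ref{eq-lang}) over $\F'$, the image of $\Gamma_*t$ in $H^1(\F',H)$ is the class of some $z\in CH^2(X_{\F'})_{\Falg}\{\ell\}$. The corestriction $H^1(\F',H)\to H^1(\F,H)$ is the natural projection between groups of coinvariants. Hence the image of $\Gamma_*t$ in $H^1(\F,H)$ is the class of the norm of $z$. This norm lies in $CH^2(X)_{\Falg}$, as one sees by taking the Weil restriction of the parameter space.

Injectivity follows from Lemma \ref{lem-inj}.
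\end{proof}

\begin{prop}\label{prop-alg}
Let $z\in CH^2(X)\{\ell\}$.
\begin{enumerate}[label=(\alph*)]
\item The class $z$ lies in $CH^2(X)_{\alg}$ if and only if $\cl(z)\in H^1(\F,N)$.
\item The class $z$ vanishes in $CH^2(\ov X)$ if and only if $\cl(z)\in\Theta$.
\end{enumerate}
Moreover, the cycle map identifies $(CH^2(\ov X)_{\alg})^G\{\ell\}$ with $H^1(\F,N)/\Theta$.
\end{prop}

\begin{proof}
Let $\mc H=\varinjlim_{\F'}H^4(X_{\F'},\Z_\ell(2))$. By Lemma \ref{lem-inj}, the group $CH^2(\ov X)\{\ell\}$ embeds in $\mc H$. By Lemma \ref{lem-limit}, the kernel of $\mc H\to H^4(\ov X,\Z_\ell(2))$ is $H\otimes\Q_\ell/\Z_\ell$.

Passing to the limit in Proposition \ref{prop-falg}, we find that $CH^2(\ov X)_{\alg}\{\ell\}$ is identified with the image of $\wt N\otimes\Q_\ell/\Z_\ell$ in $H\otimes\Q_\ell/\Z_\ell$. By Proposition \ref{prop-saturation}, this image is $N\otimes\Q_\ell/\Z_\ell$. Taking invariants and applying Lemma \ref{lem-limit} gives the last assertion.

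The inverse image of $H\otimes\Q_\ell/\Z_\ell$ in $H^4(X,\Z_\ell(2))$ is $H^1(\F,H)$. Inside it, the inverse image of $0$ is $\Theta$, by Lemma \ref{lem-limit} for $H$. The inverse image of $N\otimes\Q_\ell/\Z_\ell$ is $H^1(\F,N)$, by the same lemma for the torsion-free module $H/N$. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}]
The group $Q$ is finite by Proposition \ref{prop-saturation}. The maps $\cl_a$ and $\phi$ are well defined by Proposition \ref{prop-alg} and injective by Lemma \ref{lem-inj}. Let $\Lambda$ be the image of $\cl_a$, and consider the chain
\[\wt\Lambda\subset\Lambda\subset\Lambda+\Theta\subset H^1(\F,N).\]
By Propositions \ref{prop-falg} and \ref{prop-alg}, its successive quotients are
\begin{equation}\label{eq-defects}
\frac{\Lambda}{\wt\Lambda}=D_3(X),\qquad
\frac{\Theta}{\Theta\cap\Lambda}=D_1(X),\qquad
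\frac{H^1(\F,N)}{\Lambda+\Theta}=D_2(X).
\end{equation}
Since coinvariants are right exact, $H^1(\F,N)/\wt\Lambda=H^1(\F,Q)$. This group has the same order as $Q^G$, because $Q$ is finite. The theorem follows.

Statements (1)--(3) together amount to the vanishing of all three groups $D_i(X)$, hence to $Q^G=0$. Since an open subgroup of $G$ acts trivially on $Q$, the corollary follows.
\end{proof}

\section{Non-algebraic classes on Godeaux--Serre varieties}\label{sec4}

\subsection{Cohomology of invariant complete intersections}
Fix $n=\ell^m$ with $m\geq1$. Let $A$ be an $\F$-group scheme with $\ov A\simeq\mu_n^2$, and let $V$ be a representation of $A$. We consider complete intersections $Z\subset\P(V)$ of positive dimension, defined by $A$-invariant forms, such that the stack $\mc Z=[Z/A]$ is smooth.

If $A$ acts freely on $Z$, then $\mc Z=Z/A$ is a smooth projective geometrically connected variety, which we call a \emph{Godeaux--Serre variety} for $A$. Such varieties exist in every positive dimension. Indeed, if $V$ is a large multiple of the regular representation, the non-free locus has large codimension, and one applies Poonen's Bertini theorem \cite{Po} to $\P(V)/A$.

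The two standard characters of $\mu_n^2$ define $\mu_n$-torsors on $\ov{\mc Z}$, with classes $a,b\in H^1(\ov{\mc Z},\Z/n(1))$. Their Bocksteins $x=\delta a$ and $y=\delta b$ are, up to sign, the Chern classes of $n$-torsion line bundles $L_x$ and $L_y$. We put
\[h=c_1(\mc O(1)),\qquad\alpha=\delta(a\cup b)\in H^3(\ov{\mc Z},\Z_\ell(2)),\qquad S=\Z_\ell[x,y,h]/(nx,ny).\]
We write $S_j$ for the part of $S$ of degree $j$.

\begin{lem}\label{lem-cohomology}
For $2j<\dim Z$ we have
\[H^{2j}(\ov{\mc Z},\Z_\ell(j))=S_j,\qquad H^{2j-1}(\ov{\mc Z},\Z_\ell(j))=\alpha\cdot S_{j-2}\simeq S_{j-2}/n.\]
If $\dim Z>4$, the group $H^3(\ov{\mc Z},\Z_\ell(2))$ embeds in $H^3(\ov{\mc Z},\Z/n(2))$, and $\alpha$ reduces to $xb-ya$. In this case $H^2(\ov{\mc Z},\Z_\ell(2))$ is $S_1(1)$ if $\ell\neq p$, and zero if $\ell=p$.
\end{lem}

\begin{proof}
We work over $k=\ov\F$ and put $\mc P=[\P(V)/A]$, a projective bundle over $BA$.

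We first claim that the cohomology of $\mc P$ with coefficients in $\Z/n$ is free over $\Z/n$ on the monomials
\begin{equation}\label{eq-monomials}
a^{\epsilon}b^{\epsilon'}x^iy^{i'}h^c,\qquad\epsilon,\epsilon'\in\{0,1\},\quad i,i'\geq0,\quad0\leq c<\dim V.
\end{equation}
Here we ignore Tate twists if $\ell\neq p$, and sum over all twists if $\ell=p$. We also claim that restriction from $\mc P$ to $\mc Z$ is bijective in degrees less than $\dim Z$, for coefficients in $\Z/n(j)$ or $\Z_\ell(j)$.

For $\ell\neq p$, both claims follow from the cohomology of the group $(\Z/n)^2$, the projective bundle formula, and the weak Lefschetz theorem.

Suppose that $\ell=p$. The cotangent complex of $BA$ is $\mc O^2\oplus\mc O^2[-1]$, and $A$ is linearly reductive. Hence the Hodge cohomology of $BA$ is the tensor product of the exterior algebra on $a,b$ and the polynomial algebra on $x,y$; compare \cite{To}. The monomials (\ref{eq-monomials}) therefore form a $k$-basis of $\bigoplus H^i(\mc P,\Omega^j)$. Consider the exact sequences
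\begin{gather*}
0\to B\Omega^j\to Z\Omega^j\xrightarrow{C}\Omega^j\to0,\qquad
0\to Z\Omega^j\to\Omega^j\to B\Omega^{j+1}\to0,\\
0\to\Omega^j_{\log}\to Z\Omega^j\xrightarrow{1-C}\Omega^j\to0.
\end{gather*}
We show by induction that $R\Gamma(\mc P,B\Omega^j)=0$, starting from $B\Omega^0=0$. If this holds for $j$, then $H^i(\mc P,Z\Omega^j)$ and $H^i(\mc P,\Omega^j)$ have the same finite dimension. The natural map between them is surjective, since the monomials are logarithmic classes. It is thus bijective, which proves the assertion for $j+1$.

The third sequence now shows that the monomials form an $\F_p$-basis of $\bigoplus H^i(\mc P,\Omega^j_{\log})$. They are defined with coefficients in $\Z/n$, so the first claim follows.

By \cite[\S5 and proof of Theorem 1.2]{ABM}, the cone of
\[R\Gamma(\mc P,\Omega^j)\to R\Gamma(\mc Z,\Omega^j)\]
lies in degrees $\geq\dim Z-j$. By the three sequences and induction on $j$, the same bound holds for $B\Omega^j$, $Z\Omega^j$ and $\Omega^j_{\log}$. This gives the second claim.

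It remains to compute the integral cohomology of $\mc P$, for any $\ell$. It is finitely generated in each degree. By the first claim, it is a sum of copies of $\Z_\ell$ and of $\Z/\ell^s$ with $s\geq m$. The Bockstein derivation of the cohomology modulo $n$ sends $a$ to $x$ and $b$ to $y$, and kills $x,y,h$. It is a Koszul differential, whose cohomology is spanned by the powers of $h$.

Thus the powers of $h$ account for all summands which are not isomorphic to $\Z/n$. The torsion subgroup maps isomorphically onto the image of the Koszul differential. This image is the direct sum of the multiples of $xb-ya$ and the ideal $(x,y)$, which gives the lemma.
\end{proof}

\subsection{A counting argument in \'etale $K$-theory}
Put
\[r=6mn^2+3,\qquad d_0=2r.\]

\begin{prop}\label{prop-nonalg}
Let $X$ be a Godeaux--Serre variety for the split group $\mu_n^2$ over a finite field $\F$, with $\dim X\geq d_0$. Then no nonzero element of $H^1(\F,H)\simeq\Z/n$ lies in the image of $CH^2(X)\otimes\Z_\ell$. Moreover, $\wt N=0$.
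\end{prop}

\begin{proof}
The classes $x,y,h,\alpha$ are defined over $\F$. By Lemma \ref{lem-cohomology} and (C), for $j<r$ there is an exact sequence
\[0\to\theta\alpha\cdot S_{j-2}\to H^{2j}(X,\Z_\ell(j))\to S_j\to0,\]
and multiplication by $\theta$ embeds $S_j$ in $H^{2j+1}(X,\Z_\ell(j))$. The group $\theta\alpha\cdot S_{j-2}$ is free over $\Z/n$ of rank $\binom j2$.

Suppose that a nonzero element of $H^1(\F,H)=\langle\theta\alpha\rangle$ is algebraic. Then $\ell^{m-1}\theta\alpha$ is algebraic, and so are its products with polynomials in $x,y,h$. As these polynomials are themselves algebraic, we obtain
\begin{equation}\label{eq-coker}
\length\left(H^{2j}(X,\Z_\ell(j))/\cl(CH^j(X)\otimes\Z_\ell)\right)\leq(m-1)\binom j2\qquad(j<r).
\end{equation}
We derive a contradiction in three steps.

\smallskip\noindent\emph{Step 1. There are few differentials.}
The $K$-theory of smooth $\F$-schemes has a natural multiplicative filtration $\Fil^jK$, $j\geq0$, whose graded pieces are the motivic complexes $\Z(j)[2j]$; see \cite{FS,Le} and \cite[Theorem 1.1]{EM}. Hypersheafify $\Fil^jK/\Fil^rK$ for the \'etale topology, take sections over $X$, and complete at $\ell$. We obtain spectra
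\[0=E^r\to E^{r-1}\to\dots\to E^0,\]
which form a filtered module over $\Fil^*K(X)$. By (A),
\[\pi_i(E^j/E^{j+1})=H^{2j-i}(X,\Z_\ell(j))\qquad(0\leq j<r).\]

In the associated spectral sequence, let
\[Z_j\subset H^{2j}(X,\Z_\ell(j)),\qquad B_j\subset H^{2j+1}(X,\Z_\ell(j))\]
be the permanent cycles in total degree $0$ and the boundaries in total degree $-1$. The motivic groups $H^{2i+1}_M(X,\Z(i))$ vanish for all $i$. Hence every element of $CH^j(X)$ lifts to $\pi_0$ of $(\Fil^jK/\Fil^rK)(X)$, and $Z_j$ contains all algebraic classes.

The differentials match the successive quotients of the groups $B_j$ with those of the groups $H^{2j}(X,\Z_\ell(j))/Z_j$. So (\ref{eq-coker}) gives
\begin{equation}\label{eq-boundaries}
\sum_{j<r}\length B_j\leq(m-1)\sum_{j<r}\binom j2.
\end{equation}

\smallskip\noindent\emph{Step 2. A lower bound.}
Let $M=\pi_{-1}E^0$, filtered by the images $M^j$ of $\pi_{-1}E^j$. Then $M^j/M^{j+1}$ embeds in $H^{2j+1}(X,\Z_\ell(j))/B_j$. Since $H^{2j+2}(\F,\Z_\ell(j))=0$ for all $j\geq0$, the class $\theta$ lifts to an element $\wt\theta\in M$ coming from $\operatorname{Spec}\F$.

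Consider the ring
\[R=\Z[u,v,w]/\left((1+u)^n-1,\ (1+v)^n-1\right)\]
and its ideals $I=(u,v)$ and $\mathfrak m=(u,v,w)$. We map $R$ to $K_0(X)$ by
\[u\mapsto[L_x]-1,\qquad v\mapsto[L_y]-1,\qquad w\mapsto[\mc O(1)]-1.\]
These elements lie in $\Fil^1$, and their leading terms are $x,y,h$ up to sign. Multiplication with $\wt\theta$ therefore defines a map
\[\rho\colon I/I\mathfrak m^{r-1}\to M.\]
It sends a homogeneous polynomial $P(u,v,w)$ of degree $j$ into $M^j$, with leading term $P(\pm x,\pm y,\pm h)\,\theta$.

As $P$ varies in $I$, these leading terms fill out $\theta\cdot(S_j)_{\tors}$, a group of length $m\left(\binom{j+2}2-1\right)\geq m\binom j2$. By (\ref{eq-boundaries}),
\begin{equation}\label{eq-lower}
\length\Image(\rho)\geq\sum_{j<r}\left(m\binom j2-\length B_j\right)\geq\sum_{j<r}\binom j2=\binom r3.
\end{equation}

\smallskip\noindent\emph{Step 3. An upper bound.}
Let $J$ be the augmentation ideal of the group ring $\Z[(\Z/n)^2]$. Then
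\[I/I\mathfrak m^{r-1}=\bigoplus_{c=0}^{r-2}(J/J^{r-c})\,w^c.\]
The abelian group $J$ has fewer than $n^2$ generators, and $nJ\subset J^2$. Hence $J/J^s$ is killed by $n^{s-1}$ and has length at most $mn^2(s-1)$. The source of $\rho$ thus has length at most $mn^2r^2$. By the choice of $r$ we have $\binom r3>mn^2r^2$, which contradicts (\ref{eq-lower}).

\smallskip
This proves the first assertion. Since $G$ acts trivially on $H$, the map $\wt N=H^1(\F,\wt N)\to H^1(\F,H)$ is injective. Its image consists of algebraic classes by Proposition \ref{prop-falg}, so $\wt N=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-examples}}\label{sec5}

We keep the notation of Section \ref{sec4}, and compute the groups $D_i$ by means of (\ref{eq-defects}).

\subsection{The first example}
Let $X_1$ be a Godeaux--Serre variety for the split group $\mu_n^2$, of dimension at least $d_0$. Then $H=H_{\tors}=N\simeq\Z/n$, with trivial Galois action. Thus $\Theta=H^1(\F,N)\simeq\Z/n$, while $\Lambda=0$ by Proposition \ref{prop-nonalg}. It follows that $D_1(X_1)\simeq\Z/n$ and $D_2(X_1)=D_3(X_1)=0$. The same argument applies over every finite extension of $\F$.

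\subsection{The second example}
We now allow the action to have stabilizers along a curve. This will turn the torsion class $\alpha$ into a class of infinite order.

\smallskip\noindent\emph{Step 1. Construction.}
Let $d=d_0+2$ and $V=V_0\oplus V_1\oplus V_2$, where the summands have dimensions $d+1$, $d-1$, $d+1$. Let $A=\mu_n^2$ act on them by the trivial character, the first projection and the second projection, respectively.

Let $\P^\circ\subset\P(V)$ be the open set where the components in $V_0$ and $V_2$ are both nonzero. Its complement has cod\-imen\-sion $d+1$. The closed subset $W=\P^\circ\cap\P(V_0\oplus V_2)$ has codimension $d-1$. The group $A$ acts freely on $\P^\circ\setminus W$. On $W$, its first factor acts trivially and its second factor acts freely. Thus $\P^\circ/A$ is the union of two smooth strata.

By \cite[Theorem 1.3]{Po}, there is a complete intersection $Z\subset\P(V)$ of dimension $d$, defined by invariant forms and contained in $\P^\circ$, such that $Z/A$ is transversal to both strata. We put
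\[\wt C=Z\cap W,\qquad C=\wt C/A,\qquad U=(Z\setminus\wt C)/A.\]
Then $U$ is smooth, $C$ is a smooth projective geometrically connected curve, and $\wt C\to C$ is a $\mu_n$-torsor. The stack $\mc Z=[Z/A]$ is smooth, because each of the two strata of $[\P^\circ/A]$ is smooth over the corresponding stratum of $\P^\circ/A$.

Let $\wt P$ be the quotient by $A$ of the blow-up of $\P^\circ$ along $W$. If $z_i$ is a coordinate on $V_i$, a chart of the blow-up has coordinates $t=z_1/z_0$ and $s=z_2/z_0\neq0$, together with invariant ones. The corresponding chart of $\wt P$ has coordinates $t^n$ and $s^n$ in their place. Hence $\wt P$ is smooth, with exceptional divisor $(W/A)\times\P(V_1)$, defined by $t^n=0$.

We let $X=X_2$ be the inverse image of $Z/A$ in $\wt P$. It is smooth, projective and geometrically connected, and
\[X=U\sqcup D,\qquad D=C\times\P(V_1).\]
Cutting $Z/A$ by two more hypersurfaces, we also obtain a Godeaux--Serre variety $X_0\subset U$ of dimension $d_0$.

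\smallskip\noindent\emph{Step 2. The group $H$.}
The complement of $U$ in $\mc Z$ has codimension $d-1$, so $\ov U$ and $\ov{\mc Z}$ have the same cohomology in degrees at most $3$. For $\ell\neq p$ this follows from semi-purity. For $\ell=p$ it follows from the vanishing of the local cohomology of the sheaves $\Omega^j$ and $Z\Omega^j$ in degrees less than the codimension. By Lemmas \ref{lem-supports} and \ref{lem-cohomology}, we have an exact sequence
\[H^2(\ov U,\Z_\ell(2))\to T_\ell J_C\xrightarrow{i_*}H\to H^3(\ov U,\Z_\ell(2))=(\Z/n)\,\alpha.\]
The first map is zero. Indeed, its source vanishes if $\ell=p$; if $\ell\neq p$, its source has weight $-2$, while its target is torsion-free of weight $-1$.

Up to sign, the classes $a$ and $b$ are given in the above charts by the functions $t^n$ and $s^n$. Thus $a$ has residue $\pm1$ along $D$, and $b$ extends to $X$. The residue of $a\cup b$ is therefore, up to sign, the class
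\[e\in J_C(\ov\F)[n]=T_\ell J_C/n\]
of the torsor $\wt C\to C$. It has order exactly $n$, because the complete intersection $\wt C$ has only constant global functions. Choose a lift $\wt e\in T_\ell J_C$ of the residue.

Represent the localization triangle by a short exact sequence of complexes of torsion-free $\Z_\ell$-modules. We may lift $a\cup b$ to a cochain on $\ov X$ whose coboundary has the form $\wt e+n\wt\alpha$. Then $\wt\alpha$ is a cocycle, and its class in $H$ satisfies
\[\wt\alpha|_{\ov U}=\alpha,\qquad n\wt\alpha=-i_*\wt e.\]
In particular, there is an exact sequence
\begin{equation}\label{eq-extension}
0\to T_\ell J_C\xrightarrow{i_*}H\to\Z/n\to0.
\end{equation}

Suppose that $c\wt\alpha+i_*u$ is torsion. Multiplying by $n$ gives $c\wt e=nu$ in $T_\ell J_C$. Since $e$ has order $n$, the integer $c$ is divisible by $n$. The element then lies in $i_*T_\ell J_C$, and so it is zero. Thus $H$ is torsion-free.

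\smallskip\noindent\emph{Step 3. Conclusion.}
We have $i_*T_\ell J_C\subset\wt N$, so $N=H$ by (\ref{eq-extension}) and Proposition \ref{prop-saturation}. The last map of (\ref{eq-extension}) is the restriction to $H^3(\ov X_0,\Z_\ell(2))$. It kills $\wt N$, by Proposition \ref{prop-nonalg} for $X_0$. Hence
\[Q\xrightarrow{\sim}H^3(\ov X_0,\Z_\ell(2))\simeq\Z/n.\]
By the same proposition, every algebraic class in $H^1(\F,N)$ maps to zero in $H^1(\F,Q)$. Therefore $\Lambda=\wt\Lambda$. Since $\Theta=0$, we conclude that
\[D_2(X_2)\simeq\Z/n,\qquad D_1(X_2)=D_3(X_2)=0.\]
This argument also applies over every finite extension of $\F$.

\subsection{The third example}
Let $A$ be the form of $\mu_n^2$ for which $\sigma$ fixes the first standard character and sends the second to the sum of the two. It splits over the extension $\F'/\F$ of degree $n$. Let $X=X_3$ be a Godeaux--Serre variety for $A$ of dimension at least $d_0$. We have
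\[\sigma a=a,\qquad\sigma b=a+b,\qquad\sigma(xb-ya)=xb-ya.\]
By Lemma \ref{lem-cohomology}, the group $G$ acts trivially on $H=N=(\Z/n)\,\alpha$, so $\Theta=H^1(\F,N)\simeq\Z/n$. Proposition \ref{prop-nonalg} for $X_{\F'}$ gives $\wt N=0$, hence $\wt\Lambda=0$. We will show that the generator of $\Theta$ is the class of a torsion cycle.

Let $\xi\in H^3(X,\Q_\ell/\Z_\ell(2))$ be the image of $a\cup b\in H^2(\ov X,\Z/n(2))$ under the first map of (C). Then $\delta\xi$ generates $\Theta$. By Lemma \ref{lem-inj}, it is enough to show that $\xi$ vanishes at the generic point.

Let $f\in\F(X)^\times$ and $g\in\F'(X)^\times$ represent $a$ and $b$. Let $\mc K$ be the quotient of $K_2(\ov\F(X))/(\sigma-1)$ by its torsion subgroup. The restriction of $\xi$ to the generic point is the image of
\[\{f,g\}\otimes\tfrac1n\in\mc K\otimes\Q_\ell/\Z_\ell.\]
It therefore suffices to prove that $\{f,g\}\in n\mc K$.

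We compute in $\F'(X)^\times$ modulo torsion, written additively. Since $\sigma b=a+b$, there is an element $\eta$ such that
\[(\sigma-1)g=f-n\eta.\]
Put $\nu=\sum_{i=0}^{n-1}\sigma^i$ and $\Delta=\sum_{i=0}^{n-1}i\sigma^i$, so that $(\sigma-1)\Delta=n-\nu$. Applying $\nu$ to the displayed equation gives $f=\nu\eta$. It follows that $g_0=g+\Delta\eta$ is fixed by $\sigma$.

In $\mc K$ we have $\{f,\sigma^i\eta\}=\{f,\eta\}$ for all $i$, because $f$ is invariant. Hence $n\{f,\eta\}=\{f,f\}=0$, and so $\{f,\eta\}=0$. Since $g_0$ is invariant as well,
\[\{f,g\}=\{f,g_0\}=\{\nu\eta,g_0\}=n\{\eta,g_0\}\quad\text{in }\mc K,\]
as required.

The resulting torsion cycle vanishes in $CH^2(\ov X)$ by Proposition \ref{prop-alg}(b). Thus $\Lambda=\Theta=H^1(\F,N)$, and
\[D_3(X_3)\simeq\Z/n,\qquad D_1(X_3)=D_2(X_3)=0.\]
This completes the proof of Theorem \ref{thm-examples}.\qed

\begin{rem}
The groups $D_i$ are functorial for correspondences and vanish for a point. Every geometrically connected smooth projective $\F$-variety has a zero-cycle of degree $1$, by the Lang--Weil estimates. Hence $D_i(X)\oplus D_i(X')$ is a direct summand of $D_i(X\times X')$. Taking products of the above examples, we find that every triple of finite abelian $\ell$-groups is a direct summand of $(D_1(X),D_2(X),D_3(X))$ for some $X$.
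\end{rem}

\end{document}
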